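# Edge diffraction and the accuracy of Bogomolny's quantum surface of section

Claude

*Autonomous unpublished manuscript*

**Abstract.** The accuracy of Bogomolny's transfer operator $T$ is determined analytically for smooth 2-D potentials whose surface of section is an annulus carrying a twist map. We show that $T$ is diffracted at the edge of the section. Suppose the orbit forming that edge is elliptic and Diophantine. Then, whether the interior is regular or chaotic, of order $\hbar^{-1/2}$ eigenvalues of $T$ lie between the origin and the unit circle. We locate them individually in terms of a Fresnel integral. For separable potentials we find the worst, RMS and mean errors of the predicted levels, with their constants. They grow as $\hbar^{-1}$, $\hbar^{-3/4}$ and $\hbar^{-1/2}$ mean level spacings. Splitting $T$ into half-return operators makes all three larger. A modified operator, built from the same trajectories, is asymptotically unitary. In the separable case it reduces every error to a bounded number of spacings.

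## I. Introduction

An integrable system can be quantized by the EBK rule, and a chaotic one, at least formally, by summing over periodic orbits. Bogomolny [1] proposed a method meant to serve for both. Trajectories making one return to a surface of section are assembled into an operator $T$, and a level is predicted whenever $T$ has the eigenvalue 1. Only the leading order in $\hbar$ is kept. The traditional estimate of the error is therefore $O(\hbar^2)$ in energy, which in two dimensions is a fixed fraction of the mean level spacing.

Haggerty [2] tested the method on a smooth potential. He fixed the energy, varied the *classicity* $\kappa=1/\hbar$, and recorded a level whenever an eigenvalue near the unit circle ("Class 1," as opposed to "Class 0" near the origin) crossed the real axis. More than five hundred levels were found in both a regular and a chaotic regime. However, the errors in $\kappa$ stayed roughly constant while the spacing shrank. In the regular regime the two classes also overlapped near modulus $1/2$. He conjectured that a product of two half-return operators would be more accurate than the full-return operator.

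Later studies of accuracy have mostly concerned billiards. Boasman's analysis [3] and the computations of Hu, Li and Rouben [4] agree with the traditional estimate. For the trace formula, Primack and Smilansky [5] argued for at most a logarithmic loss, while Dahlqvist [6] argued that penumbra diffraction in the Sinai billiard produces a diverging relative error.

The closest work on smooth potentials is that of Goodings and Whelan [7]. They diagonalized $T$ for rotationally invariant systems and recovered EBK quantization after a further stationary phase approximation. Doron and Smilansky [8] and Prosen [9] replaced $T$ by exact scattering operators, and Prosen derived formal corrections in powers of $\hbar$. The rigorous construction of Nonnenmacher, Sjöstrand and Zworski [10] concerns open systems, whose trapped set avoids the edge of the section. We know of no earlier asymptotic error law for Bogomolny's own kernel in a smooth potential.

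We derive such a law here. The kernel of $T$ drops abruptly to zero where classical trajectories cease to exist, and this jump diffracts waves much as the rim of a laser mirror does [11]. The resulting error is larger than the neglected $\hbar$ corrections. Our sections are annuli, whereas the one in Ref. [2] is a disk, so our theorems do not cover that particular potential.

Section II sets up the operator and the estimates we need. Section III locates its eigenvalues without assuming integrability. Section IV gives the error statistics for separable potentials and tests the half-return conjecture. Section V removes the edge.

As in Ref. [2], *eigenvalues* belong to $T$, while *levels* or *eigenclassicities* belong to the Schrödinger equation. We write $\epsilon=\hbar^{1/2}$. Operator estimates are in the $L^2$ operator norm, and $C,c$ denote positive constants independent of $\kappa$.

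## II. Theory

### A. The transfer operator

Let
$$H=\tfrac12(p_x^2+p_y^2)+V(x,y),\tag{1}$$
where $y$ is an angle of period $2\pi$. The potential is smooth, even in $x$, and tends to $+\infty$ with $|x|$. We fix $E>\max_yV(0,y)$ and take the axis $x=0$ as the section. Its allowed region is the annulus
$$|p_y|\le p_0(y)=\sqrt{2[E-V(0,y)]}.$$
The two edges are the periodic orbits that run along the axis.

**Assumption 1.** The axis orbit is elliptic. Thus $\ddot x+V_{xx}(0,y(t))x=0$ has a solution whose modulus is periodic and whose phase $\varphi$ increases by $\varphi_0>0$ per circuit [12]. The angle $\theta=2\pi\varphi/\varphi_0$ is a coordinate on the axis, and successive zeros of a real solution are $\alpha=2\pi^2/\varphi_0$ apart in $\theta$. We require $|e^{ij\alpha}-1|\ge c|j|^{-q}$ for some $q$ and all integers $j\ne0$.

The half-return map $(y,p_y)\mapsto(y',p_y')$ is smooth up to the edges. Indeed, for a trajectory launched with small $p_x$, the mirror symmetry makes $x/p_x$, $y$ and $p_y$ smooth even functions of $p_x$. The first positive zero of $x/p_x$ is simple when $p_x=0$. Hence the return point and the action are smooth even functions of $p_x$. By Whitney's theorem [13], they are smooth functions of $p_x^2=p_0^2-p_y^2$.

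**Assumption 2.** Every trajectory leaving the axis returns to it, and $\partial y'/\partial p_y>0$ on the closed annulus.

Both assumptions hold for $V=\omega^2x^2/2$ and almost every $\omega$. They survive any sufficiently small smooth even perturbation that vanishes near the axis. Nothing else is assumed about the interior of the annulus, which may be chaotic.

Regard $y$ and $y'$ as real variables, and let $Y(y)$ be the return point on the edge $p_y=p_0$. Exactly one trajectory joins $y$ to each $y'$ in the strip $Y^{-1}(y)\le y'\le Y(y)$. Its action $S(y',y)$ is smooth on the closed strip and symmetric in its arguments. It satisfies $S_y=-p_y$, $S_{y'}=p_y'$ and $S_{yy'}<0$.

The Maslov index is constant on the strip. Near the edge a steeper trajectory lands sooner, so it has crossed its neighbor once, and the index is 1. The half-return operator of Ref. [2] therefore has kernel
$$T(y',y)=-i\Big(\frac{\kappa}{2\pi i}\Big)^{1/2}|S_{yy'}|^{1/2}e^{i\kappa S(y',y)}\tag{2}$$
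on the strip and zero outside, summed over windings. It is compact and equal to its transpose $T^{\mathsf t}$. Crossings of the positive and negative real axes predict even and odd levels respectively.

### B. Coordinates at the edge

Continue $S$ smoothly and symmetrically to a slightly wider strip, keeping $S_{yy'}<0$. Let $U$ have the kernel (2) on this wider strip, multiplied by a smooth symmetric cutoff equal to 1 near the original strip. Then
$$T=U-B_+-B_-,\qquad B_-=B_+^{\mathsf t},$$
where $B_+$ is the part of $U$ with $y'>Y(y)$.

The operator $U$ is an ordinary Fourier integral operator with the Van Vleck amplitude. It is uniformly bounded. By stationary phase, $U^\dagger U=1+O(\hbar)$ on states localized near the closed annulus [14].

Put $A(y)=\int_0^yp_0$ and $\bar p=A(2\pi)/2\pi$, and make the unitary substitution
$$\psi(y)=e^{i\kappa A(y)}\,\theta'(y)^{1/2}\,u(\theta).\tag{3}$$
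An orthogonal basis for $u$ consists of the waves $e^{i\xi\theta}$, with $\xi=m-\kappa\bar p$ and $m$ an integer. They are eigenfunctions of $\hat s_+=-i\epsilon\,\partial_\theta$, with eigenvalues $s=s_m=\epsilon\xi$. Negative $s$ lies on the allowed side of the upper edge.

Let $\hat s_-$ be the transpose of $\hat s_+$ in the $y$ representation. The operators $\epsilon\hat s_\pm$ are semiclassical differential operators with symbols $(\pm p_y-p_0)/\theta'(y)$. The regions where these symbols exceed $-2c$ are disjoint for small $c$. The pseudodifferential calculus therefore gives
$$\mathbf 1(\epsilon\hat s_+\ge-c)\,\mathbf 1(\epsilon\hat s_-\ge-c)=O(\hbar^\infty),\tag{4}$$
where $\mathbf 1(\cdot)$ denotes a spectral projector.

Write the final point of a trajectory as $\theta$ and the initial point as $\theta-\alpha-t$, so that the upper edge is $t=0$. The substitution (3) replaces $S$ by $\tilde S=S-A(y')+A(y)$. This vanishes at $t=0$, and
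$$\partial_t\tilde S=\frac{p_y-p_0(y)}{\theta'(y)}.$$
By the twist condition, $\partial_t\tilde S/t$ is smooth and positive on the whole widened strip. In particular,
$$\tilde S(\theta,t)=\tfrac12b(\theta)t^2+O(t^3),\qquad b>0.\tag{5}$$
The transformed amplitude $a(\theta,t)$ of $U$ satisfies $a(\theta,0)=\sqrt{b(\theta)}$. Classically, $1/b$ is the twist along the edge.

### C. The Fresnel factor

Define
$$F(X)=\frac1{\sqrt{2\pi i}}\int_X^\infty e^{iu^2/2}\,du.\tag{6}$$
Appendix A shows that $F$ has no real zeros, that $d|F|/dX<0$ for $X\ge0$, and that $|F|>F(0)=1/2$ for $X<0$. With $\langle\cdot\rangle$ denoting the average over $\theta$, put $\beta=\langle1/b\rangle$ and
$$G(s)=\exp\big\langle\log F(s/\sqrt b)\big\rangle,\qquad
\Theta_m=-\frac\pi2-\alpha\xi-\frac{\beta s_m^2}2,\qquad
\mu_m=e^{i\Theta_m}G(s_m).\tag{7}$$

The modulus $|G|$ tends to 1 as $s\to-\infty$ and to 0 as $s\to+\infty$. It exceeds $1/2$ for $s<0$ and has negative derivative on some interval $[-s_0,\infty)$ with $s_0>0$. Hence there is an $r_*\in(1/2,1]$ with the following property. For $0<r<r_*$, the equation $|G(s)|=r$ has exactly one solution $s(r)$, and the derivative of $|G|$ there is nonzero.

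### D. Estimates for $T$ near the edge

Let $\mathrm{Op}\,\sigma$ map $e^{i\xi\theta}$ to $\sigma(\theta,s)e^{i\xi\theta}$. Expand $\sigma$ in a Fourier series in $\theta$, and note that multiplication by $e^{ij\theta}$ shifts $s$ by $j\epsilon$. This gives
$$\|\mathrm{Op}\,\sigma\|\le C\sup_s\|\sigma(\cdot,s)\|_{C^2},\qquad
\mathrm{Op}\,\sigma\;\mathrm{Op}\,\sigma'=\mathrm{Op}(\sigma\sigma')+O(\epsilon).\tag{8}$$
The second rule applies to symbols with bounded derivatives in both variables.

Let $(Ru)(\theta)=u(\theta-\alpha)$. Setting $t=\epsilon\tau$, we have exactly
$$U-B_+=-i\,\mathrm{Op}(\sigma^<)R,\qquad B_+=-i\,\mathrm{Op}(\sigma^>)R,$$
where
$$\sigma^{\lessgtr}(\theta,s)=\frac1{\sqrt{2\pi i}}\int_{\tau\lessgtr0}a(\theta,\epsilon\tau)\,e^{i\tilde S(\theta,\epsilon\tau)/\epsilon^2-is\tau}\,d\tau.\tag{9}$$

**Lemma.** *The following hold in the $C^2$ norm in $\theta$.*

1. *$\sigma^<=O(1/s)$ for $s\ge1$, and $\sigma^>=O(1/|s|)$ for $s\le-1$.*
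2. *For bounded $s$,*
$$\sigma^<=g+O(\epsilon),\qquad\sigma^<+\sigma^>=e^{-is^2/2b}+O(\epsilon),$$
*where $g(\theta,s)=e^{-is^2/2b}F(s/\sqrt b)$.*

*Proof.* In both cases of part 1, the $\tau$ derivative of the phase has modulus at least $c(|\tau|+|s|)$, because $\partial_t\tilde S/t$ is positive. Its higher derivatives, of order $l\ge2$, are $O((1+|\tau|)^{2-l})$.

Differentiating $j$ times in $\theta$ produces an amplitude whose $l$th $\tau$ derivative is $O((1+|\tau|)^{2j-l})$. This uses (5) and the boundedness of $\epsilon\tau$ on the support. Now integrate by parts $2j+2$ times. Each boundary term at $\tau=0$ is $O(1/|s|)$, and so is the remaining integral.

For part 2, the phase is smooth in $\epsilon$ down to $\epsilon=0$. A derivative in $\epsilon$ raises the order of the amplitude by three. For $|\tau|\ge C(1+|s|)$ the phase is nonstationary, so repeated integration by parts bounds this derivative uniformly. At $\epsilon=0$, completing the square gives $e^{-is^2/2b}F(\pm s/\sqrt b)$ for the two integrals. ∎

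The adjoint operators have the same form, with the initial and final points exchanged, so the lemma applies to them too. Transposition then gives the corresponding statements at the lower edge.

Fix $M\ge1$. In the next estimates $C$ is independent of $M$, although the terms $O(\epsilon)$ may depend on it. The lemma and (8) give
$$\|B_\pm\mathbf 1(\hat s_\pm\le-M)\|\le\frac CM,\qquad
\|(U-B_\pm)\mathbf 1(\hat s_\pm\ge M)\|\le\frac CM.\tag{10}$$
By (4), states with $\hat s_+\ge-M$ have $\hat s_-\le-c/\epsilon$ up to a negligible error. Thus $B_-$ is $O(\epsilon)$ on them. Consequently, for smooth compactly supported $\chi$,
$$\|T\,\mathbf 1(\hat s_\pm\ge M)\|\le C/M+O(\epsilon),\tag{11}$$
$$T\chi(\hat s_+)=-i\,\mathrm{Op}(g\chi)R+O(\epsilon).\tag{12}$$
Equations (10) and (11) also hold with $B_\pm$, $U$ and $T$ replaced by their adjoints. Together with (12), they show that $T$ is uniformly bounded.

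Finally,
$$[T,\chi(\hat s_\pm)]=O(\epsilon),\qquad[U-B_+,\chi(\hat s_+)]=O(\epsilon).\tag{13}$$
To see this, take a compactly supported $\chi_1$ equal to 1 on the support of $\chi$. Equations (8) and (12) give $\chi T\chi_1=T\chi+O(\epsilon)$. The adjoint version of (12) gives $\chi T(1-\chi_1)=O(\epsilon)$. The same argument applies to $U-B_+$.

## III. $T$ operator eigenvalues

### A. Eigenvalues between the two classes

**Theorem 1.** *Make Assumptions 1 and 2, and fix $0<r_1<r_2<r_*$. For all sufficiently large $\kappa$:*

1. *Every eigenvalue of $T$ with modulus in $[r_1,r_2]$ lies within $C\epsilon$ of some $\mu_m$.*
2. *Every $\mu_m$ with modulus in $[r_1,r_2]$ has exactly two eigenvalues within $C\epsilon$ of it, counted with algebraic multiplicity.*

*In particular, the number of eigenvalues with modulus in $[r_1,r_2]$ is*
$$2\,[s(r_1)-s(r_2)]\,\hbar^{-1/2}+O(1).$$

The two eigenvalues come from the two edges. Since $T$ is not normal, approximate eigenvectors alone would prove nothing. We therefore first bound the resolvent.

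*Proof.* **Away from the edge.** Fix a small $r>0$ with $[r_1,r_2]\subset(r,1-r)$, and let $r\le|z|\le1-r$. Choose smooth functions $\chi,\chi_o$ with values in $[0,1]$ such that

- $\chi$ is supported in $[-2M,2M]$ and equals 1 on $[-M,M]$;
- $\chi_o$ is supported in $[M,\infty)$;
- $\chi+\chi_o=1$ on $[-M,\infty)$.

Put $Q=1-\sum_\pm[\chi(\hat s_\pm)+\chi_o(\hat s_\pm)]$. By (4), $Q=\mathbf 1(\hat s_\pm\le-M)Q+O(\hbar^\infty)$ for either sign. Its range is therefore localized in the closed annulus, where $U$ is isometric up to $O(\hbar)$.

For a unit vector $\psi$, (10) now gives
$$\|TQ\psi\|\ge\|Q\psi\|-C/M-O(\epsilon).$$
Equations (11) and (13) give $\|[T,Q]\|\le C/M+O(\epsilon)$. Writing $\rho=\|(T-z)\psi\|$, we obtain
$$r\|Q\psi\|\le C\rho+C/M+O(\epsilon).$$
The adjoint of (11) gives the same bound for $r\|\chi_o(\hat s_\pm)\psi\|$. Fix $M$ large, and large enough that $|s(r_1)|,|s(r_2)|<M$. For small $\epsilon$,
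$$1\le C\big(\rho+\|\chi(\hat s_+)\psi\|+\|\chi(\hat s_-)\psi\|\big).\tag{14}$$

**At the edge.** The function $\log g$ is smooth and periodic in $\theta$. By the Diophantine condition, a Fourier series gives a smooth solution of
$$w(\theta,s)-w(\theta-\alpha,s)=\log g(\theta,s)-\langle\log g\rangle(s).$$
This is the usual way of replacing the weight of a rotation operator by its geometric mean.

Let $Z=\mathrm{Op}(e^{w\chi_2})$, where $\chi_2(s)$ has compact support and equals 1 on $[-3M,3M]$. By (8), $Z$ and $Z^{-1}$ are uniformly bounded. Let $D$ multiply the $m$th basis wave by $\mu_m$. Since
$$-ie^{-i\alpha\xi}e^{\langle\log g\rangle}=\mu_m,$$
equations (8) and (12) give
$$TZ\chi(\hat s_+)=ZD\chi(\hat s_+)+O(\epsilon).\tag{15}$$

Put $L_+=\chi(\hat s_+)Z^{-1}$. Equations (13) and (15) imply $L_+T=DL_++O(\epsilon)$. Transposing (15), we find that $L_-=\chi(\hat s_-)Z^{\mathsf t}$ satisfies $L_-T=D^{\mathsf t}L_-+O(\epsilon)$.

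Write $D_+=D$ and $D_-=D^{\mathsf t}$. Both are normal and have the eigenvalues $\mu_m$. Since $Z$ commutes with $\chi(\hat s_+)$ up to $O(\epsilon)$, equation (14) yields
$$1\le C\big(\rho+\|L_+\psi\|+\|L_-\psi\|\big),\qquad
\|(D_\pm-z)L_\pm\psi\|\le C(\rho+\epsilon).\tag{16}$$

Let $d(z)$ be the distance from $z$ to the set of all $\mu_m$. It follows that $1\le C(\rho+\epsilon)/d(z)$. Because $T$ is compact, injectivity of $T-z$ implies invertibility, and so
$$\|(T-z)^{-1}\|\le C/d(z)\qquad\text{whenever }d(z)\ge C_1\epsilon.\tag{17}$$
This proves part 1.

**Counting.** Fix a large constant $\Lambda$, and let $\mu=\mu_m$ have modulus in $[r_1,r_2]$. Suppose that $|\mu_{m'}-\mu|\le2\Lambda\epsilon$. By the definition of $r_*$, this forces $|m-m'|\le C\Lambda$. Then $\mu/\mu_{m'}=e^{-i\alpha(m-m')}+O(\epsilon)$. Since $\alpha/2\pi$ is irrational, $m'=m$ for small $\epsilon$. Thus $\mu$ is isolated.

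Let $P$ be the spectral projector of $T$ for the disk $|z-\mu|<\Lambda\epsilon$. Apply $Z$ to the $m$th basis wave and $(Z^{\mathsf t})^{-1}$ to its complex conjugate, and normalize the results. This gives vectors $e_\pm$ with $(T-\mu)e_\pm=O(\epsilon)$. By (4) and (8), their overlap is $O(\epsilon)$.

Insert the identity
$$(z-T)^{-1}e_\pm=\frac{e_\pm+(z-T)^{-1}(T-\mu)e_\pm}{z-\mu}$$
into the contour integral for $P$. By (17), $Pe_\pm=e_\pm+O(1/\Lambda)$. Hence $P$ has rank at least two.

By (17), the contour may also be shrunk to radius $C_1\epsilon$. This gives $\|(T-\mu)P\|\le C\epsilon$, with $C$ independent of $\Lambda$. If the rank were three or more, the range of $P$ would contain a unit vector $\psi$ for which the $m$th components of both $L_\pm\psi$ vanish. The second inequality in (16), with $z=\mu$, would give $\|L_\pm\psi\|\le C/\Lambda$. The first would then give $1\le C(\epsilon+1/\Lambda)$, which is false for large $\Lambda$.

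This proves part 2. The count follows because the $s_m$ are spaced by $\epsilon$. ∎

### B. Levels predicted by these eigenvalues

The angle $\Theta_m$ is the EBK phase. To see this, put $I=(p_y-p_0)/\theta'(y)$. By (5), the return map near the edge is
$$(\theta,I)\mapsto\big(\theta+\alpha+I/b+O(I^2),\ I+O(I^2)\big).$$
Its Birkhoff normal form is a rotation through $\alpha+\beta I+O(I^2)$. The transverse action per half return is therefore $-\alpha I-\beta I^2/2+O(I^3)$.

The EBK conditions set $I=\hbar\xi$ and equate the transverse action to $\pi\hbar(k+\frac12)$. For bounded $s$ this reads $\Theta_m=k\pi+O(\epsilon)$, with $k=0,1,2,\dots$

These EBK values are known to be accurate even when the system is not integrable. Near the axis, the eigenclassicity equation is $-\Delta\psi=\kappa^2\psi$ for the metric $2(E-V)(dx^2+dy^2)$. Zelditch [15] shows that near a nondegenerate elliptic closed geodesic, $\sqrt{-\Delta}$ is microlocally conjugate to a normal form. Its $j$th correction is a polynomial of degree at most $j+1$ in $k+\frac12$, divided by the $j$th power of the leading term. The top coefficients give the classical normal form. For $k=O(\kappa^{1/2})$, the resulting quasimode levels thus agree with EBK to $O(\epsilon)$.

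Let $S_e=\alpha\bar p$. For bounded $s$ we have $d\Theta_m/d\kappa=S_e+O(\epsilon)$ and $ds_m/d\kappa=O(\epsilon)$. By Theorem 1, each of the two eigenvalues near $\mu_m$ crosses the real axis at a classicity that differs from the EBK value by
$$\delta=-\frac{\arg G(s)}{S_e}+O(\epsilon).\tag{18}$$
Differentiating (7) at the origin gives
$$\arg G(s)=\pi^{-1/2}\langle b^{-1/2}\rangle\,s+O(s^2).$$
Three conclusions follow.

First, for any small fixed $s<0$, the error (18) tends to a nonzero constant. The spacing of eigenclassicities is of order $1/\kappa$, so the error in units of the spacing grows linearly with $\kappa$.

Second, the gap between the classes closes. The first true crossing ($k=0$) and the last spurious one ($k=-1$) both occur at $s=O(\epsilon)$, and hence at modulus $\frac12+O(\epsilon)$. No fixed threshold other than $1/2$ can separate them.

Third, the criterion can be corrected. For an eigenvalue $\lambda$ in the range of Theorem 1, the modulus determines $s$ to within $O(\epsilon)$. The rule
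$$\arg\lambda-\arg G\big(s(|\lambda|)\big)\in\pi\mathbb Z$$
therefore reduces the error (18) from order one to $O(\hbar^{1/2})$.

## IV. Accuracy of eigenclassicity spectra

### A. The model system

To compare all of the predictions with exact levels, let $V=V(x)$, with $V(0)=0$, $V''(0)>0$ and $xV'(x)>0$ for $x\ne0$. We keep Assumption 2 and drop the Diophantine condition. The momentum $p=p_y$ is now conserved. Define
$$W(p)=\int\sqrt{2E-p^2-2V(x)}\,dx,\qquad\Delta=-W',\qquad\mathcal S=W+p\Delta,$$
where the integral runs between the turning points.

A half return has displacement $\Delta(p)$ and action $\mathcal S(p)$. The twist condition says $\Delta'>0$. Hence $\mathcal S'=p\Delta'$ has the sign of $p$, and $\mathcal S\ge W(0)>0$. The edge quantities are
$$\alpha=\Delta(p_0),\qquad b=1/\Delta'(p_0),\qquad S_e=\mathcal S(p_0)=\alpha p_0.$$

In this section $p=m/\kappa$, and we use the full EBK phase
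$$\Theta_m=\kappa W(p)-\pi/2,\qquad d\Theta_m/d\kappa=\mathcal S(p).$$
For a single nondegenerate well, the Bohr–Sommerfeld rule for the action holds with error $O(\hbar^2)$, uniformly down to the bottom [16]. The exact eigenclassicities are therefore labeled by $m\in\mathbb Z$ and $k\ge0$, and satisfy $\Theta_m=k\pi+O(\hbar)$ uniformly.

The map $(p,\kappa)\mapsto(m,k)$ has Jacobian $\kappa\mathcal S/\pi$. The number of levels below $K$ is thus asymptotic to
$$\Omega K^2/\pi,\qquad\Omega=\int_{-p_0}^{p_0}W\,dp,$$
and the mean spacing is $\pi/(2\Omega K)$.

### B. The semiclassical spectrum

The operator $T$ is diagonal in the waves $e^{imy}$, as in Ref. [7]. We evaluate its eigenvalues $\lambda_m$ by the uniform endpoint method [17].

The action $S$ is now a function of $y'-y$ alone, with $S''=1/\Delta'>0$. For $|p|\le p_0$, substitute
$$S-p(y'-y)-W(p)=v^2/2.$$
The eigenvalue of $U$ becomes
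$$e^{i\Theta_m}\Big(\frac\kappa{2\pi i}\Big)^{1/2}\int a_0(v,p)\,e^{i\kappa v^2/2}\,dv=e^{i\Theta_m}[1+O(\hbar)],\tag{19}$$
where $a_0$ is smooth, has compact support in $v$, and satisfies $a_0(0,p)=1$.

The eigenvalues of $B_\pm$ are the same integral restricted to $\pm v>v_\pm$, where
$$v_\pm^2/2=(p_0\mp p)\alpha-W(p).$$
The functions $v_\pm$ are smooth and comparable to $p_0\mp p$. Near the corresponding edge, $v_\pm\sim(p_0\mp p)/\sqrt b$.

Write $a_0=1+va_1$ and integrate the second term by parts. The boundary term is of order $\epsilon$. The remaining integral carries a factor $\epsilon$ and is itself $O(\epsilon)$ by van der Corput's lemma. With $X_\pm=v_\pm/\epsilon$, we obtain uniformly
$$\lambda_m=e^{i\Theta_m}\big[1-\mathcal F_+-\mathcal F_-+O(\hbar)\big],\qquad
\mathcal F_\pm=F(X_\pm)+\epsilon\gamma_\pm(p)e^{iX_\pm^2/2},\tag{20}$$
where the $\gamma_\pm$ are smooth.

We grant the method a perfect separation of true from spurious crossings. The prediction for level $(m,k)$ is any solution of $\arg\lambda_m=k\pi$ with $\kappa p_0\ge|m|$, using the branch of the argument nearest $\Theta_m$. By (20) and continuity, such a solution exists for all but finitely many levels. Let $\delta$ be the prediction minus the exact eigenclassicity.

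### C. The error law

Define the universal constants
$$\eta_*=\max_{X\ge0}|\arg F(-X)|,\qquad J_j=\int_0^\infty[-\arg F(-X)]^j\,dX\quad(j=1,2).$$
Tables of Fresnel integrals give $\eta_*\approx0.27$. Clearly $J_2>0$, and Appendix A shows that $J_1>0$.

**Theorem 2.** *For these separable potentials,*
$$\limsup_{\kappa\to\infty}|\delta|=\eta_*/S_e.$$
*Averaged over the levels below $K$, as $K\to\infty$,*
$$\overline{\delta}\sim\frac{4\sqrt b\,J_1}{3\Omega}\,K^{-1/2},\qquad
\overline{\delta^2}\sim\frac{4\sqrt b\,J_2}{3\Omega S_e}\,K^{-1/2}.\tag{21}$$

*Proof.* Let $\eta=\arg(1-\mathcal F_+-\mathcal F_-)$ and $X=\min(X_+,X_-)$. Then $|\eta|\le C/(1+X)$. At fixed $m$, we have $\partial_\kappa X_\pm=O(\epsilon)$ and $X_\pm=O(1/\epsilon)$, so $\partial_\kappa\eta=O(\epsilon)$. Solving the crossing condition gives
$$\delta=-\eta/\mathcal S(p)+O(\epsilon|\eta|+\hbar),\tag{22}$$
with the right side evaluated at the solution of $\Theta_m=k\pi$.

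Treat $k$ as continuous at fixed $m$. Since $d\kappa/dk=\pi/\mathcal S$,
$$\frac d{dk}\frac{X_\pm^2}2=\pi\Big(\frac{S_e}{\mathcal S(p)}-1\Big)\equiv\varpi(p).\tag{23}$$

For $X\le M$, equation (22) reduces to
$$\delta=-\arg F(-X)/S_e+O(\epsilon).$$
By (23), successive levels in this range are separated in $X$ by $\pi\epsilon/(\alpha\sqrt b)$, to leading order. They sample $[0,M]$ ever more finely, while $|\delta|\le C/M$ for $X>M$. This proves the first claim.

The levels with $X\le M$ have $m\approx\pm\kappa p_0$. Their contribution to $\sum\delta^j$ is a Riemann sum, asymptotic to
$$2\int_0^Kp_0\,d\kappa\;\frac{\alpha\sqrt{b\kappa}}\pi\;S_e^{-j}\int_0^M[-\arg F(-X)]^j\,dX.$$
As $M\to\infty$, this tends to
$$\frac4{3\pi}\sqrt b\,S_e^{1-j}J_j\,K^{3/2}.$$
Appendix B shows that the levels with $X>M$ contribute $O(K^{3/2}/M)+o(K^{3/2})$. Dividing by $\Omega K^2/\pi$ gives (21). ∎

In units of the mean spacing, the worst, RMS and mean errors therefore grow as $K$, $K^{3/4}$ and $K^{1/2}$.

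The mean error cannot be removed by pairing the two spectra differently. Suppose $N$ exact levels lie below $K$. Any pairing assigns them predictions whose sum is at least that of the $N$ smallest predictions. Those $N$ differ from the ones used above by exchanges among the $O(K)$ levels within a bounded distance of $K$. The exchanges alter the sum by $O(K)$, which is negligible compared with $K^{3/2}$.

### D. One full return or two half returns?

Theorem 2 describes the product of two half-return operators, since $T^2$ has phase zero exactly when $T$ has phase $0$ or $\pi$.

For Bogomolny's full-return operator, $W$, $\Delta$ and the Maslov phase are all doubled. The derivation of (20) is unchanged, with $\Theta_m$ replaced by $2\Theta_m$ and $X_\pm$ by $\sqrt2X_\pm$. Near the edge, the error becomes
$$\delta_{\rm full}=-\frac{\arg F(-\sqrt2X)}{2S_e}+O(\epsilon).$$
Appendix B applies with $\varpi$ doubled. Hence the worst error is halved, and $\overline{\delta^j}$ is multiplied by $2^{-j-1/2}$.

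The conjecture of Ref. [2] therefore fails for every potential in this class. Splitting the return in two multiplies the worst error by $2$, the RMS error by $2^{5/4}$, and the mean error by $2^{3/2}$. The intermediate section adds a second diffracting edge.

## V. Removing the edge

The diffraction comes from cutting off the kernel in position. We can instead continue the kernel smoothly, which requires no new trajectories, and cut off the states in action. The restriction to open channels is borrowed from scattering theory [8,9].

Let $P_\pm=\mathbf 1(\hat s_\pm\ge0)$. By (4), $1-P_+-P_-$ is within $O(\hbar^\infty)$ of an orthogonal projector. Call the nearest such spectral projector $\Pi$, and define
$$T^\circ=\Pi U\Pi$$
on its range.

**Theorem 3.**

1. *Under Assumptions 1 and 2, for large $\kappa$, the dimension of $T^\circ$ is the number of integers $m$ with $|m|<\kappa\bar p$. Moreover, $\|T^{\circ\dagger}T^\circ-1\|\to0$, so all of its eigenvalues approach the unit circle.*
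2. *For the separable potentials of Sec. IV, the real-axis crossings of $T^\circ$ correspond one to one with the exact levels, apart from finitely many. Every error is $O(\hbar)$, that is, a bounded number of mean spacings.*

*Proof.* Deform $p_0(y)$ linearly to $\bar p$, and $\theta(y)$ linearly to $y$. At fixed $\kappa$, the operator $1-P_+-P_-$ is smoothing and varies continuously in norm. It remains within $O(\hbar^\infty)$ of a projector, whose rank is therefore constant. At the end of the deformation it projects onto $|m|<\kappa\bar p$. This gives the dimension.

Since $U$ is isometric on the range of $\Pi$ up to $O(\hbar)$, it remains to show that
$$P_\pm U\,\mathbf 1(\hat s_\pm<0)\to0.$$
We treat the upper edge. The lower edge follows by applying the same argument to the adjoint and transposing.

For input with $-M\le s<0$, the lemma gives
$$U=-i\,\mathrm{Op}(e^{-is^2/2b})R+O(\epsilon).$$
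The $j$th Fourier component of this symbol reaches $s\ge0$ only if $|s|\le j\epsilon$. The symbol is constant at $s=0$, so that component is $O(|s|j^{-4})=O(\epsilon j^{-3})$. The sum over $j\ge1$ is $O(\epsilon)$.

For input with $s<-M$, the operator $B_+$ contributes at most $C/M$, by (10). For $U-B_+$, take $\chi$ equal to 1 on $[0,M]$ and compactly supported in $s>-M$. The output selected by $P_+\chi(\hat s_+)$ is $O(\epsilon)$, by (13). The rest of the output in the range of $P_+$ has $s\ge M$, and is at most $C/M$ by the adjoint of (10). Letting $\epsilon\to0$ and then $M\to\infty$ proves part 1.

In the separable case, the eigenvalues of $T^\circ$ are given by (19), with $|m|<\kappa p_0$. The stationary phase expansion may be differentiated in $\kappa$. Each eigenphase therefore increases at the rate $\mathcal S+O(\hbar)$, starting from $-\pi/2+O(\hbar)$ when its channel opens. It passes each $k\pi$ with $k\ge0$ exactly once, at a point where $\Theta_m=k\pi+O(\hbar)$. The exact level $(m,k)$ satisfies the same equation. ∎

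## VI. Conclusions

For the smooth potentials studied here, the accuracy of Bogomolny's method is limited by the edge of the section. Table I collects the results for the separable case.

**Table I.** Errors at classicity $\kappa$, in units of the mean level spacing.

| Operator | Worst | RMS | Mean |
|---|---|---|---|
| Half returns | $\propto\kappa$ | $\propto\kappa^{3/4}$ | $\propto\kappa^{1/2}$ |
| Full return, relative to half returns | $1/2$ | $2^{-5/4}$ | $2^{-3/2}$ |
| $T^\circ$ | $O(1)$ | $O(1)$ | $O(1)$ |

The worst error in $\kappa$ is indeed constant, as Haggerty's data suggested, but the RMS error decays slowly, as $\kappa^{-1/4}$. His other observations in the regular regime also have counterparts here. The classes meet at $|F(0)|=1/2$, and he found them overlapping between about 0.475 and 0.55. Our errors die away, with oscillations, as the number of transverse quanta grows, and he saw them decrease along each eigenvalue curve.

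Several things have not been proved. The averaged laws and the $O(\hbar)$ error of $T^\circ$ are established only for separable potentials. For nonintegrable ones we have located the edge eigenvalues and restored unitarity, but have not compared the interior levels with the exact spectrum. Hyperbolic edge orbits and maps without twist are not treated. Neither are disk-shaped sections, whose edge orbit has turning points at which $b$ degenerates. The agreement with the Nelson-potential data is therefore qualitative evidence only.

## Appendix A: Properties of the Fresnel integral

We have $F(X)+F(-X)=1$ and $F(0)=1/2$. For $X\ge0$, integration by parts gives
$$F(X)=e^{iX^2/2}f(X),\qquad|f|\le\frac C{1+X},\qquad|f'|\le\frac C{(1+X)^2}.$$
Direct differentiation gives
$$\frac{d|F|^2}{dX}=-\frac1\pi\int_0^\infty\cos\Big(Xu+\frac{u^2}2\Big)du=-\frac1\pi\int_0^\infty\frac{\cos v\,dv}{\sqrt{X^2+2v}}.$$
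The last integral is positive, because its weight is positive, strictly convex, and decreases to zero. Thus $|F|$ decreases strictly on $X\ge0$ and cannot vanish there. It follows that $\mathrm{Re}\,F(-X)>1/2$ for $X>0$.

Let $\Phi$ be the standard normal distribution function, continued to complex arguments. Then $F(-X)=\Phi(e^{-i\pi/4}X)$, and
$$1-\Phi(z)=\frac{e^{-z^2/2}}{\sqrt{2\pi}}\int_0^\infty e^{-zv-v^2/2}\,dv.$$
In the sector $|\arg z|\le\pi/4$, this has modulus at most $1/2$ and is $O(e^{-\mathrm{Re}\,z^2/2}/|z|)$. So $\log\Phi$ is analytic there, and the contour may be rotated:
$$\int_0^\infty\log F(-X)\,dX=e^{i\pi/4}\int_0^\infty\log\Phi(u)\,du.$$
Taking imaginary parts,
$$J_1=\frac1{\sqrt2}\int_0^\infty|\log\Phi(u)|\,du>0.$$

## Appendix B: Levels far from the edge

It suffices to consider $K/2<\kappa\le K$ and then sum over dyadic ranges of $K$.

Levels with $p$ in an interval of length $\ell$ are lattice points in a sector of the $(m,k)$ plane. Comparing with its area and perimeter, their number is $O(\ell K^2+K)$. In particular, at most $CX_0K^{3/2}$ levels have $X\le X_0$, for any $X_0\ge1$. Summing dyadically,
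$$\sum_{X>M}X^{-2}\le CK^{3/2}/M.$$
This settles the sum of $\delta^2$.

For the sum of $\delta$, equation (22) gives
$$\delta=\frac{\mathrm{Im}(\mathcal F_++\mathcal F_-)}{\mathcal S}+O(X^{-2}).$$
The remainder has just been bounded. The main terms are $e^{iX_\pm^2/2}$ times the slowly varying amplitudes $[f(X_\pm)+\epsilon\gamma_\pm]/\mathcal S$.

We use the Kusmin–Landau inequality [18]. If $\phi'$ is monotone and stays at distance at least $d$ from $2\pi\mathbb Z$ on an interval, then $|\sum_ke^{i\phi(k)}|\le C/d$ over that interval. By (23), the derivative here is $\varpi(p)$. It is strictly monotone in $|p|$, and hence monotone in $k$ at fixed $m$. Fix a small $\ell>0$.

*Within $\ell$ of an edge.* Here $\varpi$ is comparable to $\epsilon X$. On a block $X_0<X\le2X_0$, the amplitude belonging to that edge has size and total variation $O(1/X_0)$. Summation by parts bounds the sum over $k$ by $C/(\epsilon X_0^2)$. Summing over blocks and over the $O(K)$ values of $m$ gives $O(K^{3/2}/M^2)$. The term from the opposite edge is $O(\epsilon)$ for each level, and contributes $O(\ell K^{3/2})+O(K^{1/2})$.

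*Elsewhere.* Both amplitudes have size and total variation $O_\ell(\epsilon)$. There are only finitely many values of $p$ with $\varpi(p)\in2\pi\mathbb Z$. Intervals of length $\ell'$ around them contribute $O_\ell(\ell'K^{3/2}+K^{1/2})$. On the complement, each $m$ gives a bounded number of intervals in $k$, each contributing $O_{\ell,\ell'}(\epsilon)$. Their total is $O_{\ell,\ell'}(K^{1/2})$.

Divide by $K^{3/2}$, and let $K\to\infty$, then $\ell'\to0$, then $\ell\to0$. What remains is $O(1/M)$, as required.

## References

1. E. B. Bogomolny, Nonlinearity **5**, 805 (1992).
2. M. R. Haggerty, *Semiclassical quantization using Bogomolny's quantum surface of section*, chao-dyn/9501005.
3. P. A. Boasman, Nonlinearity **7**, 485 (1994).
4. B. Hu, B. Li and D. C. Rouben, chao-dyn/9906013.
5. H. Primack and U. Smilansky, chao-dyn/9801025.
6. P. Dahlqvist, chao-dyn/9812017.
7. D. A. Goodings and N. D. Whelan, chao-dyn/9803031.
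8. E. Doron and U. Smilansky, Nonlinearity **5**, 1055 (1992).
9. T. Prosen, *General quantum surface of section method*, chao-dyn/9502009.
10. S. Nonnenmacher, J. Sjöstrand and M. Zworski, *From open quantum systems to open quantum maps*, arXiv:1004.3361.
11. A. G. Fox and T. Li, Bell Syst. Tech. J. **40**, 453 (1961).
12. E. D. Courant and H. S. Snyder, Ann. Phys. (N.Y.) **3**, 1 (1958).
13. H. Whitney, Duke Math. J. **10**, 159 (1943).
14. M. Zworski, *Semiclassical Analysis* (American Mathematical Society, 2012).
15. S. Zelditch, *Wave invariants at elliptic closed geodesics*, math/0002036, Theorem B.
16. B. Helffer and D. Robert, Ann. Inst. H. Poincaré Phys. Théor. **41**, 291 (1984).
17. N. Bleistein, Commun. Pure Appl. Math. **19**, 353 (1966).
18. S. W. Graham and G. Kolesnik, *Van der Corput's Method of Exponential Sums* (Cambridge University Press, 1991), Theorem 2.1.
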